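# Epistemic logic programs: a complete complexity classification by connectives, arity and number of constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eiter, Fichte, Hecher and Woltran determined the complexity of world view existence for general, normal, tight and epistemic Horn programs with variables. We extend their theorem to all 192 fragments defined by the permitted heads and connectives, under every bound on the arity and on the number of constants. For each fragment we also determine the complexity of reasoning over maximal world views, which they left open. For general programs this problem is $\mathrm{NEXP}^{\Sigma_3^P}$-complete, and it is $\Sigma_5^P$-complete under bounded arity. The highest lower bounds for both problems hold for programs with no negation and no constraints.

## 1. Introduction

### Previous results

Epistemic logic programs extend answer set programs by the modalities $\mathbf K$ ("in every answer set") and $\mathbf M$ ("in some answer set"). We use the semantics of Shen and Eiter [11], in the form adopted in [4].

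For propositional programs, world view existence is $\Sigma_3^P$-complete and reasoning over maximal world views is $\Sigma_4^P$-complete. Both drop by one level for normal programs [11]; see also Truszczyński [14].

The best previous results for programs with variables are those of Eiter, Fichte, Hecher and Woltran [4, Theorem 4 and Lemma 5]. They show that world view existence is complete for the following classes.

| Programs | Bounded arity | Unbounded arity |
|---|---|---|
| general | $\Sigma_4^P$ | $\mathrm{NEXP}^{\Sigma_2^P}$ |
| normal, or tight | $\Sigma_3^P$ | $\mathrm{NEXP}^{\mathrm{NP}}$ |
| Horn with $\mathbf K,\mathbf M$ | coNP | EXP |

Their conclusion raises three problems:

1. Give a comprehensive classification, as Truszczyński [15] did for ordinary programs.
2. Find natural NP fragments.
3. Treat maximal world views, where they expect reasoning to be one level harder.

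Programs without modalities are treated in [2, 3, 5, 6]. The recent results of Shen and Eiter [12] concern propositional programs under a different semantics.

### What is new

Theorem 1 gives a complete classification by connectives and solves the second and third problems. It contains the table above and has the following consequences.

- **Maximal world views.** For general programs, reasoning is $\mathrm{NEXP}^{\Sigma_3^P}$-complete, and $\Sigma_5^P$-complete under bounded arity. For normal or tight programs the classes are $\mathrm{NEXP}^{\Sigma_2^P}$ and $\Sigma_4^P$.
- **Hardness for much smaller fragments.** The lower bounds of [4] for general programs need only disjunction and unnegated $\mathbf M$. Those for normal programs need neither default negation nor constraints.
- **The exact threshold.** Bounded arity costs an extra level already at arity 2 with three constants, and at arity 3 with two constants. Below these thresholds the complexity is that of propositional programs.
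- **NP fragments.** For propositional Horn rules with $\mathbf K$, $\mathbf M$ and just one of $\neg\mathbf K,\neg\mathbf M$, existence is NP-complete. With both it is $\Sigma_2^P$-complete. For positive disjunctive rules with constraints and $\mathbf K$ it is NP-complete, whereas replacing $\mathbf K$ by $\mathbf M$ makes it $\Sigma_3^P$-complete.

The main new tool is Lemma 7. It realizes the fixed points of a possibly nonmonotone operator, together with their inclusion order, as the world views of a program with a single kind of modal literal.

## 2. Definitions and main theorem

### Programs and world views

A program is a finite set of function-free rules
$$a_1\vee\dots\vee a_n\leftarrow L_1,\dots,L_m.$$
Each $L_j$ has one of the forms $a,\ \neg a,\ \mathbf Ka,\ \mathbf Ma,\ \neg\mathbf Ka,\ \neg\mathbf Ma$, where $a$ is an atom. The last four are *modal literals*. A rule with empty head is a *constraint*. Every variable of a rule must occur in an unnegated, non-modal body atom.

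A program $P$ is interpreted through its full grounding over its constants (over one constant if it has none). We write $\mathrm{HB}$ for its Herbrand base. For a program $R$ without modal literals, $\mathrm{AS}(R)$ is its set of answer sets: the sets $S$ that are minimal models of the Gelfond–Lifschitz (GL) reduct of $R$ with respect to $S$.

Let $W$ be a nonempty family of subsets of $\mathrm{HB}$. Then $\mathbf Ka$ is true in $W$ if $a\in\bigcap W$, and $\mathbf Ma$ is true in $W$ if $a\in\bigcup W$. The *epistemic reduct* $P^W$ makes the following replacements in the grounding.

| Literal | If true in $W$ | If false in $W$ |
|---|---|---|
| $\mathbf Ka$ | $a$ | $\bot$ |
| $\mathbf Ma$ | $\top$ | $a$ |
| $\neg\mathbf Ka$ | $\top$ | $\neg a$ |
| $\neg\mathbf Ma$ | $\neg a$ | $\bot$ |

We call $W$ a *world view* if $W=\mathrm{AS}(P^W)$. These are the candidate world views of [11]. In [4, 10] they are represented by the literals true throughout $W$. There, $\neg\mathbf Ka$ and $\mathbf Ma$ are written $\mathbf{not}\,a$ and $\mathbf{not}\,\neg a$.

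Let $\Phi(W)$ be the set of literals $\neg\mathbf Ka$ and $\mathbf Ma$ that are true in $W$ and occur, with either sign, in the grounding. A world view is determined by $\Phi(W)$. Following [11], we order world views by inclusion of $\Phi$, and *maximal* refers to this order.

As in [4], a *query* is a finite set of ground modal literals, read conjunctively. We study two problems.

- **EXIST:** does $P$ have a world view?
- **MAX:** does $P$ have a maximal world view in which a given query is true?

### Fragments

The *dependency graph* has an edge from predicate $p$ to predicate $q$ if some rule has $q$ in its head and $p$ in a body literal of the form $a$, $\mathbf Ka$ or $\mathbf Ma$. A program is:

- *tight* if this graph is acyclic;
- *head-cycle-free* (hcf) if no rule has two head atoms whose predicates lie on a common closed walk of positive length;
- *normal* if every head has at most one atom.

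Tight programs and normal programs are hcf.

A *fragment* consists of a head type $h\in\{\text{normal},\text{hcf},\text{arbitrary}\}$ and a set of permitted features
$$\mathcal F\subseteq\{\bot,\ \neg,\ \mathbf K,\ \mathbf M,\ \neg\mathbf K,\ \neg\mathbf M\}.$$
Here $\bot$ permits constraints, $\neg$ permits literals $\neg a$, and the other four features permit the corresponding modal literals. There are $3\cdot2^6=192$ fragments. Queries are not restricted.

A fragment is *Horn-like* if $h=\text{normal}$ and $\neg\notin\mathcal F$. Let $\nu$ be the number of features among $\neg\mathbf K,\neg\mathbf M$ that belong to $\mathcal F$. Put $i=2$ if $h=\text{arbitrary}$, and $i=1$ otherwise.

### Regimes

Fix an arity bound $r\in\{0,1,\dots,\infty\}$ and a bound $d\in\{1,2,\dots,\infty\}$ on the number of constants. There are three regimes.

- **I:** $r\le1$, or $d=1$, or $(r,d)=(2,2)$.
- **II:** all other pairs with $r<\infty$.
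- **III:** $r=\infty$ and $d\ge2$.

Define the following classes.

| Class | I | II | III |
|---|---|---|---|
| $\Lambda_0$ | P | NP | EXP |
| $\Lambda_k$, $k\ge1$ | $\Sigma_k^P$ | $\Sigma_{k+1}^P$ | $\mathrm{NEXP}^{\Sigma_{k-1}^P}$ |
| $\Theta$ | $\mathrm P^{\mathrm{NP}[\log]}$ | $\mathrm P^{\Sigma_2^P[\log]}$ | $\mathrm P^{\mathrm{NEXP}}$ |

Let $\mathrm D_k=\{A\setminus B: A,B\in\Lambda_k\}$.

**Theorem 1.** For every fragment and every pair $(r,d)$, the two problems are complete for the classes below. A star means that the entry applies when $\bot\in\mathcal F$, and that a world view always exists when $\bot\notin\mathcal F$.

| Row | Horn-like fragments | EXIST | MAX |
|---|---|---|---|
| 1 | $\mathcal F\subseteq\{\bot,\mathbf K\}$ or $\mathcal F=\{\mathbf M\}$ | $\mathrm{co}\Lambda_0^{\ *}$ | $\mathrm D_0$ |
| 2 | all others with $\nu=0$ | $\mathrm{co}\Lambda_0^{\ *}$ | $\Lambda_2$ |
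| 3 | $\nu=1$, $\mathbf M\notin\mathcal F$ | $\Lambda_1$ | $\Lambda_1$ |
| 4 | $\nu=1$, $\mathbf M\in\mathcal F$ | $\Lambda_1$ | $\Lambda_2$ |
| 5 | $\nu=2$, $\mathbf M\notin\mathcal F$ | $\Lambda_2$ | $\Lambda_2$ |
| 6 | $\nu=2$, $\mathbf M\in\mathcal F$ | $\Lambda_2$ | $\Lambda_3$ |

| Row | Fragments that are not Horn-like | EXIST | MAX |
|---|---|---|---|
| 7 | $\neg\in\mathcal F\subseteq\{\bot,\neg\}$ | $\Lambda_i$ | $\mathrm D_i$ |
| 8 | $\mathcal F\subseteq\{\bot\}$ | $\Lambda_1^{\ *}$ | $\mathrm D_i$ |
| 9 | $\mathbf K\in\mathcal F\subseteq\{\bot,\mathbf K\}$ | $\Lambda_1^{\ *}$ | $\Theta$ if $i=1$; $\mathrm D_2$ if $i=2$ |
| 10 | all others | $\Lambda_{i+1}$ | $\Lambda_{i+2}$ |

In row 10, hardness of MAX needs only a one-literal query. For $i=1$, both lower bounds of row 10 hold for tight normal programs with $\neg$ and any one kind of modal literal.

Reductions are polynomial-time many-one, and logspace for P-hardness. The main theorem of [4] is part of the EXIST entry of row 10. The EXIST entries of rows 1 and 2 and the results for modal-free fragments are essentially known. We include short proofs for them.

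### Standard facts

We use three facts about ground programs without modal literals.

1. **Splitting** [9]. Suppose a program has a lower and an upper part, and no head atom of the upper part occurs in the lower part. Its answer sets are obtained by choosing an answer set of the lower part, substituting its truth values into the upper part, and adding an answer set of the result.
2. **Shifting** [1]. In a head-cycle-free program, the answer sets do not change if each rule $a_1\vee\dots\vee a_n\leftarrow B$, with distinct head atoms and $n\geq2$, is replaced by the rules $a_j\leftarrow B,\{\neg a_l:l\ne j\}$.
3. A rule $u\leftarrow B,\neg u$ has the same effect as the constraint $\leftarrow B,\neg u$.

## 3. Upper bounds

In regime III we ground the program in exponential time and apply the propositional algorithm. This turns each class $\Lambda_k$, $\mathrm{co}\Lambda_k$ or $\mathrm D_k$ of regime I into the corresponding class of regime III. The entry $\Theta$ is treated separately in Section 3.2.

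We may therefore work in regimes I and II. There $\mathrm{HB}$ has polynomial size, $\mathrm{NP}^{\Lambda_k}=\Lambda_{k+1}$, and $\Lambda_k$ is closed under polynomially long conjunctions and disjunctions.

### 3.1 General bounds

**Lemma 2.** Suppose we are given a rule and, for each of its head atoms and body literals, a list of allowed ground instances. Deciding whether some substitution makes all of them allowed is in $\Lambda_0$.

*Proof.* In regime II, guess the substitution. If $d=1$, there is only one substitution. If $r\le1$, each list restricts at most one variable, so the variables can be treated separately. If $(r,d)=(2,2)$, each list restricts at most two Boolean variables, so the problem is an instance of 2-SAT. ∎

A pair $E\subseteq U\subseteq\mathrm{HB}$, regarded as a guess for $(\bigcap W,\bigcup W)$, determines an epistemic reduct $R$. We access $R$ only through Lemma 2. In particular, deciding whether a given set is a model of $R$, or of one of its GL reducts, is in $\mathrm{co}\Lambda_0$.

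For arbitrary heads, the test $S\in\mathrm{AS}(R)$ is therefore in $\mathrm{co}\Lambda_1$.

For hcf programs this test is in $\mathrm P^{\Lambda_0}$. Indeed, $R$ is head-cycle-free, so it suffices to check that $S$ is a model and can be derived from the shifted rules. Start with the empty set. Add an atom $b$ whenever some ground rule of $R$ has $b$ in its head, has its positive body already derived, and has its other head atoms and its negated atoms outside $S$. Each such test is covered by Lemma 2.

Consequently, deciding whether $R$ has an answer set, possibly required to contain or omit a given atom, is in $\Lambda_i$. Polynomially many such questions decide whether $\mathrm{AS}(R)$ is nonempty with intersection $E$ and union $U$. Guessing $(E,U)$ gives
$$\mathrm{EXIST}\in\Lambda_{i+1}.$$
One further call to a $\Lambda_{i+1}$ oracle excludes a world view with strictly larger $\Phi$. Thus
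$$\mathrm{MAX}\in\Lambda_{i+2}.$$
This proves the upper bounds in rows 6 and 10, and that for EXIST in row 5.

Without modal literals, the only possible world view is $\mathrm{AS}(P)$. Its nonemptiness and the truth of query literals $\mathbf Ma,\neg\mathbf Ka$ are $\Lambda_i$ conditions. The other query literals are $\mathrm{co}\Lambda_i$ conditions. This gives row 7 and MAX in row 8.

### 3.2 Positive disjunctive programs with K

Let $\mathcal F\subseteq\{\bot,\mathbf K\}$. The reduct depends only on $E=\bigcap W$; call it $P_E$. It is a positive program, and it gains rules as $E$ grows.

Let $C(E)$ be the intersection of all models of $P_E$, with $C(E)=\mathrm{HB}$ if there are none. This is also the intersection of the minimal models. Hence the world views are exactly the families $\mathrm{AS}(P_E)$ with $C(E)=E$ and $P_E$ satisfiable.

The operator $C$ is monotone. Call $E$ *closed* if $C(E)\subseteq E$. The least fixed point $E_*$ is contained in every closed set. So a world view exists if and only if $P_E$ is satisfiable for some closed $E$. In that case $\mathrm{AS}(P_{E_*})$ is the unique maximal world view.

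Closedness is in $\Lambda_1$: for each $a\notin E$, guess a model of $P_E$ omitting $a$. Thus $\mathrm{EXIST}\in\Lambda_1$. Without constraints every $P_E$ is satisfiable, so a world view exists.

For MAX, find $e=|E_*|$ by binary search, using the $\Lambda_1$ question "is there a closed set of size at most $k$?" The only closed set of size $e$ is $E_*$. Now ask two $\Lambda_i$ questions.

1. Is there a closed $E$ of size $e$ such that $P_E$ has an answer set, and has answer sets witnessing each query literal $\mathbf Ma$ or $\neg\mathbf Ka$?
2. Is there a closed $E$ of size $e$ such that an answer set of $P_E$ refutes some query literal $\mathbf Ka$ or $\neg\mathbf Ma$?

Accept exactly when the answers are yes and no.

For $i=1$ this uses $O(\log|\mathrm{HB}|)$ calls to $\Lambda_1$. In regime III these are polynomially many NEXP questions of polynomial length. So $\mathrm{MAX}\in\Theta$ in all regimes.

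For $i=2$, the computation of $e$ can be included in each of the two $\Lambda_2$ computations. So $\mathrm{MAX}\in\mathrm D_2$. This completes rows 8 and 9.

### 3.3 Horn-like programs

Let $P$ be Horn-like. For $S,S'\subseteq\mathrm{HB}$, let $R(S,S')$ be the GL reduct of $P^{\{S\}}$ with respect to $S'$. The next table describes this Horn program and defines a second one, $H(S)$.

| Literal | Replacement in $R(S,S')$ | Replacement in $H(S)$ |
|---|---|---|
| $\mathbf Ka$ | $a$ if $a\in S$, else $\bot$ | $a$ |
| $\mathbf Ma$ | $\top$ if $a\in S$, else $a$ | $\top$ if $a\in S$, else $\bot$ |
| $\neg\mathbf Ka$ | $\bot$ if $a\in S\cap S'$, else $\top$ | $\bot$ if $a\in S$, else $\top$ |
| $\neg\mathbf Ma$ | $\bot$ if $a\in S\cup S'$, else $\top$ | $\bot$ if $a\in S$, else $\top$ |

Call $S$ *stable* if it is the least model of $H(S)$. This includes satisfying the constraints.

**Lemma 3.**

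(a) $S\in\mathrm{AS}(P^{\{S\}})$ if and only if $S$ is stable. Every world view has the form $\{S\}$ with $S$ stable.

(b) If $\nu\le1$, then $\{S\}$ is a world view for every stable $S$.

(c) If $\mathbf M\notin\mathcal F$, then every world view is maximal.

*Proof.* Whether a set is the least model of a Horn program is unaffected by rules that have a body atom outside that set.

(a) The programs $R(S,S)$ and $H(S)$ differ only in rules with a body atom outside $S$. This proves the equivalence.

If $W$ is a world view, each atom negated in $P^W$ belongs to all members of $W$ or to none. All members therefore have the same GL reduct. That reduct is Horn, so $W$ is a singleton.

(b) Let $S$ be stable and $S'\in\mathrm{AS}(P^{\{S\}})$. If $\neg\mathbf M$ is absent, then $R(S,S')\supseteq R(S,S)$, so $S'\supseteq S$ and $S\cap S'=S$. If $\neg\mathbf K$ is absent, then $R(S,S')\subseteq R(S,S)$, so $S'\subseteq S$ and $S\cup S'=S$. In either case $R(S,S')=R(S,S)$, and hence $S'=S$.

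(c) Suppose $\{S\}$ and $\{S'\}$ are world views with $\Phi(\{S\})\subseteq\Phi(\{S'\})$. For atoms under $\mathbf K$ or $\neg\mathbf K$, membership in $S'$ implies membership in $S$. For atoms under $\neg\mathbf M$, membership in $S$ implies membership in $S'$.

By the table, $R(S,S')$ and $H(S')$ now differ only in rules with a body atom outside $S'$. Since $S'$ is stable, $S'\in\mathrm{AS}(P^{\{S\}})=\{S\}$. ∎

Stability is decidable in $\mathrm P^{\Lambda_0}$ by Lemma 2. For $\nu\le1$, part (b) therefore gives $\mathrm{EXIST}\in\Lambda_1$ and $\mathrm{MAX}\in\Lambda_2$. Part (c) removes the maximality test in rows 3 and 5.

It remains to improve the bounds for $\nu=0$. Let $\Gamma(S)$ be the least model of $H(S)$ without its constraints. Then $\Gamma$ is monotone. Let $P^\circ$ be $P$ with the modal operators erased, and let $L$ be the least model of $P^\circ$ without its constraints.

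Every fixed point of $\Gamma$ satisfies the non-constraint rules of $P^\circ$, so it contains $L$. Also $\Gamma(L)\subseteq L$. Hence $L$ is the least fixed point of $\Gamma$.

The stable sets are the fixed points of $\Gamma$ that satisfy the constraints of $P^\circ$. Satisfaction of these constraints passes to subsets. So a world view exists if and only if $L$ satisfies them.

Both "$a\in L$" and "$L$ violates a constraint" are in $\Lambda_0$. In regime I, iterate using Lemma 2. In regime II, guess a derivation with at most $|\mathrm{HB}|+1$ rule instances. This gives the EXIST entries of rows 1 and 2.

If $\mathbf M\notin\mathcal F$, then $\Gamma$ is constant and $\{L\}$ is the only possible world view. Thus $\mathrm{MAX}\in\mathrm D_0$.

If $\mathcal F=\{\mathbf M\}$, the greatest fixed point $L'$ of $\Gamma$ gives the unique maximal world view. The test $a\in L'$ is again in $\Lambda_0$. In regime I, iterate $\Gamma$ from $\mathrm{HB}$. In regime II, guess a set $S\ni a$ and derivations showing $S\subseteq\Gamma(S)$. So again $\mathrm{MAX}\in\mathrm D_0$.

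All upper bounds are proved.

## 4. Hard problems for all regimes

It suffices to prove the lower bounds for
$$(r,d)\in\{(0,1),\ (3,2),\ (2,3),\ (\infty,2)\}.$$
Fix one of these pairs. In the first case all programs will be propositional. In the other cases we tacitly include facts $\mathit{dom}(c)$ for $c=0,\dots,d-1$, and add a body atom $\mathit{dom}(\xi)$ for each variable $\xi$ of a rule.

A *block* $X$ is the set of all ground atoms of some finite set of predicates. Each predicate has a barred twin. For $\alpha\subseteq X$, put
$$[\alpha]=\alpha\cup\{\bar x:x\in X\setminus\alpha\}.$$
A rule written "for all $x\in X$" stands for one non-ground rule per predicate of $X$. Notation such as $\mathit{ok}(x)$ means an atom with the same arguments as $x$ and a fresh predicate assigned to that of $x$.

We also use rules $c\leftarrow\bigwedge_{x\in X}\mathit{ok}(x)$. These abbreviate nonrecursive Horn programs of polynomial size. For each predicate, eliminate the arguments one at a time by rules
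$$p_{l-1}(\vec\xi)\leftarrow p_l(\vec\xi,0),\dots,p_l(\vec\xi,d-1),$$
and then conjoin the resulting nullary atoms. None of these conventions violates the bounds $r$ and $d$.

A *tester* on disjoint blocks $X_1,\dots,X_k$ is a nonrecursive Horn program $T$ without constraints and with a nullary goal $t$. The block predicates and their twins do not occur in its heads. We write $T(\alpha_1,\dots,\alpha_k)$ if $T\cup[\alpha_1]\cup\dots\cup[\alpha_k]$ derives $t$.

The following is a variant of standard constructions [2, 3, 7]; compare [4, Lemma 3].

**Lemma 4.** For each $k\ge1$ it is $\Lambda_k$-hard to decide, given a tester, whether
$$\exists\alpha_1\forall\alpha_2\cdots Q_k\alpha_k\quad
\begin{cases}T(\alpha_1,\dots,\alpha_k),&k\text{ even},\\ \text{not }T(\alpha_1,\dots,\alpha_k),&k\text{ odd}.\end{cases}$$

*Proof.* Truth of quantified Boolean formulas with $k$ alternating blocks, starting with $\exists$, is $\Sigma_k^P$-complete. The matrix can be taken in 3-DNF for even $k$ and in 3-CNF for odd $k$ [13].

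*The pair $(0,1)$.* The matrix is a DNF for even $k$ and the negation of a DNF for odd $k$. Write one rule for $t$ per term, using twins for negated variables.

*The pair $(3,2)$.* Start with $k+1$ quantifier blocks. The last block together with the matrix has the form $\exists\vec z\,\psi$ for even $k$, and $\neg\exists\vec z\,\psi$ for odd $k$, with $\psi$ in 3-CNF. So we need a tester for $\exists\vec z\,\psi$.

Use a rule variable $\xi_x$ for every Boolean variable $x$. For each $x$ in the first $k$ blocks, write $\mathit{val}_x(1)\leftarrow x$ and $\mathit{val}_x(0)\leftarrow\bar x$. For each clause $c$, list its satisfying triples as facts of a predicate $\mathit{sat}_c$.

The single rule for $t$ has in its body all atoms $\mathit{val}_x(\xi_x)$ and all atoms $\mathit{sat}_c(\xi_{x_0},\xi_{x_1},\xi_{x_2})$, where $x_0,x_1,x_2$ are the variables of $c$.

*The pair $(2,3)$.* Replace each atom $\mathit{sat}_c(\dots)$ by the three atoms $\mathit{sat}_{c,l}(\eta_c,\xi_{x_l})$, $l=0,1,2$, with a fresh variable $\eta_c$. For $e\in\{0,1,2\}$ and $b\in\{0,1\}$, include the fact $\mathit{sat}_{c,l}(e,b)$ if $e\ne l$ or the value $b$ makes literal $l$ of $c$ true. Thus $\eta_c$ selects a true literal.

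*The pair $(\infty,2)$.* We use the quantifier characterization of the weak exponential hierarchy [7, 8]. For a language in $\mathrm{NEXP}^{\Sigma_{k-1}^P}$ there are a deterministic one-tape machine and a polynomial $m=m(|w|)$ such that $w$ is in the language exactly when
$$\exists y_1\forall y_2\cdots Q_ky_k\in\{0,1\}^{2^m}:\quad\text{the machine accepts }(w,y_1,\dots,y_k).$$
The inputs lie on separate tracks. By padding the $y_j$ with ignored bits, we may assume that the machine halts in fewer than $2^m$ steps.

Block $j$ has an $m$-ary predicate for $y_j$. The last block also has one $2m$-ary predicate for each possible content of a cell of the computation table, indexed by time and position. The successor relation on addresses is defined by the $m$ patterns
$$\mathit{succ}(\vec\xi,0,1,\dots,1;\ \vec\xi,1,0,\dots,0).$$

Write rules deriving $t$ from each of the following errors:

- a cell has no content or two contents;
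- a cell in the first row is wrong;
- a later cell differs from the content determined by the at most three cells above it.

Polynomially many rules suffice. In particular, the positions beyond $w$ are covered by at most $m+1$ address prefixes. For given $y_1,\dots,y_k$, exactly one table has no error.

Finally, derive $t$ from an accepting state if $k$ is even, and from a rejecting state if $k$ is odd. For even $k$, all tables yield $t$ exactly when the machine accepts. For odd $k$, some table avoids $t$ exactly when the machine accepts. ∎

**Remark 5.** In the last construction, the bits of $w$ are used only to check the first row. We can therefore leave some of them unspecified and read them from an additional block of nullary atoms.

We next absorb one or two quantifiers into a positive program. Let $\alpha$ denote an assignment to the remaining blocks.

For a tester with last block $Z$, let $B_1$ consist of $T$ and
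$$z\vee\bar z\quad(z\in Z),\qquad g\vee\tilde g,\qquad \tilde g\leftarrow t.$$
For a tester with last blocks $Z,Z'$, let $B_2$ consist of $T$, the rule $g\leftarrow t$, and
$$z\vee\bar z\quad(z\in Z\cup Z'),\qquad z\leftarrow t,\quad\bar z\leftarrow t\quad(z\in Z').$$
The second program uses the saturation method of Eiter and Gottlob [5]. Write $G_i(\alpha)$ if some answer set of $B_i\cup[\alpha]$ contains $g$.

**Lemma 6.** We have
$$G_1(\alpha)\iff\exists\zeta\ \text{not }T(\alpha,\zeta),\qquad G_2(\alpha)\iff\exists\zeta\,\forall\zeta'\ T(\alpha,\zeta,\zeta').$$
Consequently, with zero, one or two remaining blocks, the problems
$$G_i,\qquad\exists\alpha\ \text{not }G_i(\alpha),\qquad\exists\alpha\,\forall\beta\ G_i(\alpha,\beta)$$
are hard for $\Lambda_i$, $\Lambda_{i+1}$ and $\Lambda_{i+2}$, respectively.

*Proof.* By splitting, an answer set first chooses $[\zeta]$ for some $\zeta\subseteq Z$. In $B_1$, it can then choose $g$ exactly when $t$ is not derived.

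In $B_2$, fix $\zeta$ and let $S$ be the closure under $T$ of $[\alpha]\cup[\zeta]\cup Z'\cup\bar Z'\cup\{t,g\}$. This is a model, and every model containing $[\zeta]$ and $t$ contains $S$.

If $T(\alpha,\zeta,\zeta')$ holds for all $\zeta'$, every model containing $[\zeta]$ contains $t$. Then $S$ is minimal.

If it fails for some $\zeta'$, the closure of $[\alpha]\cup[\zeta]\cup[\zeta']$ under $T$ is a model properly contained in $S$. Then no answer set with this $\zeta$ contains $t$, so none contains $g$.

The hardness statements follow from Lemma 4. ∎

## 5. World views as fixed points: row 10

Let $V$ be a block. An *operator program* $B$ is a disjunctive program without negation, modalities or constraints. It has input atoms $v,\bar v$ and output atoms $\hat v$ for $v\in V$, and its inputs do not occur in heads. It defines
$$\Psi(\alpha)=\{v\in V:\hat v\text{ belongs to some answer set of }B\cup[\alpha]\}.$$
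Such a program has an answer set whatever input facts are added.

Call $B$ *simple* if it is tight and every disjunctive rule has the form $p\vee q$, with only $\mathit{dom}$ atoms in its body, where the predicate of $p$ has no other head occurrence.

**Lemma 7.** Let $\mu\in\{\mathbf M,\neg\mathbf M,\neg\mathbf K\}$. From $B$ one can construct in polynomial time a program $P$, within the same bounds $(r,d)$, with the following properties.

1. $P$ has no constraints or literals $\neg a$, and all its modal literals have type $\mu$.
2. The ordered set of world views of $P$ is isomorphic to the set of fixed points of $\Psi$, ordered by inclusion.
3. For each $v\in V$, one modal literal expresses that $v$ is not in the corresponding fixed point.
4. If $B$ is simple, then $P$ is hcf. If in addition $\mu\ne\mathbf M$, then $P$ is tight.

*Proof.* We use two modules, exactly one of which is active in each answer set. Each reads the other's outputs through modal literals. The inactive outputs are set so that the reduct of each such literal has the truth value that the literal has in the world view.

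**Construction.** Module 0 runs $B$, so its operator is $\Psi_0=\Psi$. Module 1 runs the rules $\hat v\leftarrow v$, so its operator $\Psi_1$ is the identity. The program contains the rule
$$m_0\vee m_1.$$
Module $j$ has public atoms $o_j(v)$. Its auxiliary predicates are private. It consists of three layers, and **every rule of these layers has the additional body atom $m_j$**.

*Reading layer.* For all $v\in V$, include
$$\rho(v)\leftarrow\mu\,o_{1-j}(v),\qquad\bar\rho(v)\vee b(v),\qquad b(v)\leftarrow\rho(v),$$
$$\mathit{ok}(v)\leftarrow\rho(v),\qquad\mathit{ok}(v)\leftarrow\bar\rho(v).$$
Also include $\mathit{ready}\leftarrow\bigwedge_{v\in V}\mathit{ok}(v)$.

*Computing layer.* Include a copy of the module's operator program. Its inputs $(v,\bar v)$ are replaced by $(\rho(v),\bar\rho(v))$ if $\mu\ne\neg\mathbf M$, and by $(\bar\rho(v),\rho(v))$ if $\mu=\neg\mathbf M$.

*Output layer.* If $\mu\in\{\mathbf M,\neg\mathbf M\}$, include
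$$o_j(v)\leftarrow\hat v,\mathit{ready}.$$
If $\mu=\neg\mathbf K$, include instead
$$e(v)\vee o_j(v),\qquad u_j(v)\leftarrow o_j(v),\qquad u_j(v)\leftarrow\hat v,\mathit{ready}.$$

For $\mu=\neg\mathbf K$ we also add the following rules, without the guard $m_j$:
$$o_j(v)\leftarrow m_{1-j},\qquad u_j(v)\leftarrow m_{1-j},\qquad u_j(v)\leftarrow\neg\mathbf K u_j(v).$$

Property 1 is clear.

**The relevant reducts.** Put $\lambda=\neg\mathbf K$ if $\mu=\neg\mathbf K$, and $\lambda=\mathbf M$ otherwise. For nonempty $W$ define
$$\alpha_j(W)=\{v:\lambda\,o_j(v)\text{ is true in }W\}.$$

When $\mu=\neg\mathbf K$, every $\neg\mathbf Ku_j(v)$ is false in every world view. Otherwise the reduct would contain the fact $u_j(v)$, making $\mathbf Ku_j(v)$ true. So the last added rule reduces to $u_j(v)\leftarrow\neg u_j(v)$, which acts as a constraint requiring $u_j(v)$.

For $\alpha_0,\alpha_1\subseteq V$, let $P[\alpha_0,\alpha_1]$ be the reduct obtained by declaring $\lambda o_j(v)$ true exactly for $v\in\alpha_j$, and declaring every $\neg\mathbf Ku_j(v)$ false.

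**Claim.** The family $W=\mathrm{AS}(P[\alpha_0,\alpha_1])$ is nonempty, and
$$\alpha_j(W)=\Psi_j(\alpha_{1-j})\qquad(j=0,1).$$

By splitting, each answer set contains exactly one of $m_0,m_1$. Fix $m_j$. The guarded rules of the other module disappear. All atoms $o_{1-j}(v)$ are then false if $\lambda=\mathbf M$. If $\lambda=\neg\mathbf K$, all atoms $o_{1-j}(v)$ and $u_{1-j}(v)$ are true.

Write $o=o_{1-j}(v)$. The reduct of $\mu o$ evaluates as follows.

| $\mu$ | $v\in\alpha_{1-j}$ | $v\notin\alpha_{1-j}$ |
|---|---|---|
| $\mathbf M$ | $\top$ | $o$, which is false |
| $\neg\mathbf K$ | $\top$ | $\neg o$, which is false |
| $\neg\mathbf M$ | $\bot$ | $\neg o$, which is true |

This determines $\rho(v)$. If $\rho(v)$ is true, then $b(v)$ is true and $\bar\rho(v)$ is false. Otherwise exactly one of $\bar\rho(v),b(v)$ is chosen freely. Hence exactly one answer set of the reading layer contains $\mathit{ready}$, and it supplies the input $[\alpha_{1-j}]$ to the computing layer.

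Every answer set of the reading layer extends through the computing layer. Some resulting answer set contains both $\hat v$ and $\mathit{ready}$ if and only if $v\in\Psi_j(\alpha_{1-j})$.

If $\lambda=\mathbf M$, the output layer adds $o_j(v)$ in precisely these answer sets. The atom $o_j(v)$ is false whenever $m_{1-j}$ holds. This proves the claim in that case.

If $\lambda=\neg\mathbf K$, the output layer chooses $e(v)$ or $o_j(v)$, independently for each $v$. The requirement that $u_j(v)$ hold always permits $o_j(v)$. It permits $e(v)$ exactly when $\hat v$ and $\mathit{ready}$ hold. The atom $o_j(v)$ is true whenever $m_{1-j}$ holds. Thus answer sets exist, and one of them omits $o_j(v)$ exactly when $v\in\Psi_j(\alpha_{1-j})$. The claim follows.

**Properties 2 and 3.** If $W$ is a world view, then $P^W=P[\alpha_0(W),\alpha_1(W)]$. By the claim, $\alpha_1(W)=\alpha_0(W)=\Psi(\alpha_0(W))$.

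Conversely, let $\Psi(\alpha)=\alpha$ and put $W=\mathrm{AS}(P[\alpha,\alpha])$. By the claim, $W$ is nonempty and $\alpha_0(W)=\alpha_1(W)=\alpha$. For $\mu=\neg\mathbf K$, every member of $W$ also contains every $u_j(v)$. Hence $P^W=P[\alpha,\alpha]$, and $W$ is a world view.

These maps are mutually inverse, and
$$\Phi(W)=\{\lambda o_j(v):v\in\alpha,\ j=0,1\}.$$
This proves property 2. The complement of $\lambda o_0(v)$ gives property 3.

**Property 4.** Suppose $B$ is simple. In each disjunctive rule of $P$, the first head predicate has incoming edges only from $m_0$, $m_1$ or $\mathit{dom}$. These three predicates have no incoming edges. So the first head predicate lies on no cycle, and $P$ is hcf.

If $\mu\ne\mathbf M$, modal literals create no edges. The remaining edges respect the order of the layers, and each layer is acyclic. So $P$ is tight. ∎

### The operator for EXIST

Take $B_i$ with one remaining block $X$. Let $V=X\cup\{p\}$ and add
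$$\hat x\leftarrow x\quad(x\in X),\qquad\hat p\leftarrow\bar p,g.$$
No fixed point contains $p$. A set $\alpha\subseteq X$ is a fixed point exactly when $G_i(\alpha)$ fails. By Lemmas 6 and 7, EXIST is $\Lambda_{i+1}$-hard.

### The operator for MAX

Take $B_i$ with two remaining blocks $X,Y$. Let $X^*$ be a fresh copy of $X$, and put $V=X\cup X^*\cup Y\cup\{s,p\}$. For all $x\in X$ and $y\in Y$, add
$$\hat x\leftarrow x,\qquad\widehat{x^*}\leftarrow\bar x,\qquad\hat s\leftarrow s,\qquad\hat y\leftarrow y,s,\qquad\hat p\leftarrow\bar p,s,g.$$
Write $A_\alpha=\alpha\cup\{x^*:x\in X\setminus\alpha\}$. The fixed points are exactly

- $A_\alpha$, for every $\alpha\subseteq X$;
- $A_\alpha\cup\beta\cup\{s\}$, whenever $\beta\subseteq Y$ and $G_i(\alpha,\beta)$ fails.

The sets $A_\alpha$ are pairwise incomparable. Hence $A_\alpha$ is a maximal fixed point exactly when $G_i(\alpha,\beta)$ holds for every $\beta$.

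A maximal fixed point omitting $s$ therefore exists if and only if $\exists\alpha\forall\beta\,G_i(\alpha,\beta)$. By Lemmas 6 and 7, MAX is $\Lambda_{i+2}$-hard with a one-literal query.

### Covering all fragments in row 10

For $i=1$, both operator programs are simple. We have thus covered hcf and arbitrary heads whenever $\mathcal F$ contains $\mathbf M$, $\neg\mathbf M$ or $\neg\mathbf K$.

Every other fragment in row 10 permits $\neg$ and some modal literal. For normal heads, take the tight program with $\mu=\neg\mathbf M$ or $\mu=\neg\mathbf K$ and shift its disjunctions. This preserves the modal literals and the answer sets of every reduct.

It remains to obtain $\mathbf K$ or $\mathbf M$ as the only modality in the presence of $\neg$. For each atom $a$ under a modality, add $a'\leftarrow\neg a$ with a fresh predicate. Replace
$$\neg\mathbf Ma\ \text{ by }\ \mathbf Ka',\qquad\neg\mathbf Ka\ \text{ by }\ \mathbf Ma'.$$
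In every answer set of every reduct, $a'$ holds exactly when $a$ does not. So each new literal has the truth value of the literal it replaces.

The corresponding reducts differ only in using $a'$ for $\neg a$. This does not change the answer sets on the old atoms: in a GL reduct with respect to $S$, the atom $a'$ is a fact if $a\notin S$, and otherwise has no rule.

Thus the world views correspond bijectively. In $\Phi$, the literal $\mathbf Ma$ is renamed $\neg\mathbf Ka'$ and $\neg\mathbf Ka$ is renamed $\mathbf Ma'$, so the order is preserved. Tightness is preserved too. This proves row 10 and the additional statements of Theorem 1.

## 6. The remaining lower bounds

Hardness passes to larger fragments. Also, EXIST reduces to MAX by the empty query.

### Row 1, and EXIST in row 2

Derivability of a nullary atom $t$ from a Horn program without constraints is $\Lambda_0$-hard. P-hardness for propositional programs and EXP-hardness in general are classical [2]; constants can be encoded in binary. NP-hardness for $(3,2)$ and $(2,3)$ follows from the testers for $\exists\vec z\,\psi$ in Lemma 4, with no input blocks.

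Adding $\leftarrow t$ proves $\mathrm{co}\Lambda_0$-hardness of EXIST. Two programs with disjoint predicates and the query $\{\mathbf Kt_1,\neg\mathbf Mt_2\}$ prove $\mathrm D_0$-hardness of MAX.

### MAX in row 2

The minimal feature sets are $\{\mathbf M,\bot\}$ and $\{\mathbf M,\mathbf K\}$. We reduce from $\exists\alpha\forall\beta\,T(\alpha,\beta)$, assuming without loss of generality that both blocks $X,Y$ are nonempty. Add the following rules to $T$:
$$v\leftarrow\mathbf Mv\quad(v\in X\cup\bar X),\qquad v\leftarrow\mathbf Mv,\mathbf Ms\quad(v\in Y\cup\bar Y),$$
$$\mathit{ok}(v)\leftarrow v,\qquad\mathit{ok}(v)\leftarrow\bar v,\qquad\leftarrow v,\bar v\quad(v\in X\cup Y),$$
$$c\leftarrow\bigwedge_{x\in X}\mathit{ok}(x),\qquad s\leftarrow\bigwedge_{y\in Y}\mathit{ok}(y),\qquad\leftarrow s,t.$$

By Lemma 3, the world views correspond to the stable sets. A stable set is determined by its atoms in $X\cup\bar X\cup Y\cup\bar Y$, and the order is inclusion of these parts. The stable sets containing $c$ are exactly:

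- one with part $[\alpha]$ and without $s$, for every $\alpha$;
- one with part $[\alpha]\cup[\beta]$ and with $s$, whenever $T(\alpha,\beta)$ fails.

Only sets of the second kind with the same $\alpha$ can lie strictly above a set of the first kind. So the query $\{\mathbf Kc,\neg\mathbf Ms\}$ holds in a maximal world view exactly when $\exists\alpha\forall\beta\,T(\alpha,\beta)$.

For $\{\mathbf M,\mathbf K\}$, give every constraint the fresh head $f$, add $f\leftarrow\mathbf Kf$, and add $\neg\mathbf Kf$ to the query. The world views without $f$ are the previous ones, in the same order. Their sets $\Phi$ contain $\neg\mathbf Kf$, so no world view with $f$ lies above them. The reduction remains correct.

### Rows 3 and 4

Let $\sim$ be the permitted one of $\neg\mathbf K,\neg\mathbf M$. By Lemma 3, the world views correspond to the stable sets, in which $\sim$ behaves as default negation.

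To a tester with one block $X$, add
$$x\leftarrow{\sim}\bar x,\qquad\bar x\leftarrow{\sim}x\quad(x\in X),\qquad f\leftarrow t,{\sim}f.$$
A stable set exists exactly when $T(\alpha)$ fails for some $\alpha$. This proves $\Lambda_1$-hardness.

For MAX in row 4, use the first program for row 2 and replace each constraint $\leftarrow B$ by $f\leftarrow B,{\sim}f$. The stable sets are unchanged. None contains $f$, so their order is unchanged too.

### Rows 5 and 6

Take a tester with blocks $X,Y,Z$. For all $x\in X$, $y\in Y$ and $z\in Z$, add
$$
\begin{aligned}
&x\leftarrow\neg\mathbf K\bar x, &&\bar x\leftarrow\neg\mathbf Kx,\\
&s\leftarrow\mathbf Ms, &&y\leftarrow s,\mathbf My, &&\bar y\leftarrow\neg\mathbf My,\\
&n\leftarrow\neg\mathbf Mm, &&m\leftarrow s,\neg\mathbf Kn, &&f\leftarrow\neg\mathbf Mn,\neg\mathbf Mf,\\
&z\leftarrow m,\neg\mathbf M\bar z,\quad &&\bar z\leftarrow m,\neg\mathbf Mz,\quad &&f\leftarrow m,t,\neg\mathbf Mf.
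\end{aligned}
$$

A stable set omits $f$. It must therefore contain $n$, omit $m$, and omit all atoms of $Z\cup\bar Z$. The stable sets are exactly the closures under $T$ of the following sets:

- $[\alpha]\cup\bar Y\cup\{n\}$, giving $S_\alpha$;
- $[\alpha]\cup[\beta]\cup\{s,n\}$, giving $S_{\alpha,\beta}$.

Let $S$ be one of them. In $P^{\{S\}}$, the first two lines have a unique answer set, which agrees with $S$. The last two lines become
$$n\leftarrow\neg m,\quad m\leftarrow s,\neg n,\quad z\leftarrow m,\neg\bar z,\quad\bar z\leftarrow m,\neg z,\quad f\leftarrow m,t,\neg f.$$

For $S=S_\alpha$, the atom $m$ cannot be derived, so $S$ is the only answer set. For $S=S_{\alpha,\beta}$, there is one additional answer set for each $\zeta$ such that $T(\alpha,\beta,\zeta)$ fails.

By Lemma 3(a), the world views are therefore all $\{S_\alpha\}$, and those $\{S_{\alpha,\beta}\}$ for which $\forall\zeta\,T(\alpha,\beta,\zeta)$ holds.

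The first line makes world views with different $\alpha$ incomparable. Moreover,
$$\Phi(\{S_{\alpha,\beta}\})=\Phi(\{S_\alpha\})\cup\{\mathbf Ms\}\cup\{\mathbf My:y\in\beta\}.$$
Hence $\neg\mathbf Ms$ holds in a maximal world view exactly when
$$\exists\alpha\,\forall\beta\,\exists\zeta\ \text{not }T(\alpha,\beta,\zeta).$$
This proves $\Lambda_3$-hardness of MAX in row 6.

Now omit $Y$ and replace $s\leftarrow\mathbf Ms$ by the fact $s$. The program then uses only the features $\neg\mathbf K$ and $\neg\mathbf M$. By the same analysis, it has a world view exactly when $\exists\alpha\forall\zeta\,T(\alpha,\zeta)$. This gives the remaining bounds in rows 5 and 6.

### Rows 7–9, except the entry Θ

Take $B_i$ with no remaining blocks, and shift $B_1$ when normal heads are required. Adding $f\leftarrow\neg g,\neg f$ gives a program with a world view exactly when $G_i$ holds. This proves hardness of EXIST in row 7.

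The union of two such programs $B_i$ with disjoint predicates has a unique world view. The query $\{\mathbf Mg_1,\neg\mathbf Mg_2\}$ proves $\mathrm D_i$-hardness of MAX.

For EXIST in rows 8 and 9, take a tester with one block $Z$ and add $z\vee\bar z$ for $z\in Z$, together with $\leftarrow t$. Lemma 4 gives $\Lambda_1$-hardness.

### The entry Θ in row 9

We use the census method of Hemachandra [8]. Let a $\Theta$ machine decide $L$ with oracle $O\in\Lambda_1$.

For an input $w$, define a set $N_w$ of potential oracle questions. In regimes I and II, take the polynomially many questions asked under all sequences of answers. In regime III, take all strings of length at most the machine's time bound. For $0\le j\le|N_w|$, consider two conditions.

- $A(w,j)$: there is a $j$-element subset of $N_w\cap O$ such that the machine accepts $w$ with this subset as its oracle.
- $A'(w,j)$: $|N_w\cap O|>j$.

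Both are in $\Lambda_1$, by guessing a subset and verifying its members. If $A(w,j)$ holds and $A'(w,j)$ fails, the subset must be all of $N_w\cap O$. Therefore
$$w\in L\iff\exists j\ \bigl(A(w,j)\text{ and not }A'(w,j)\bigr).$$

For each $j$, take programs of the form $B_1$ for $A(w,j)$ and for $A'(w,j)$, all on disjoint atoms apart from $\mathit{dom}$. Let $g_j$ be the atom $g$ of the first, and let $t'_j$ be the tester goal of the second. Then $g_j$ is in some answer set exactly when $A(w,j)$ holds. Also, $t'_j$ is in every answer set exactly when $A'(w,j)$ fails.

For all $j$, add
$$q\leftarrow g_j,\mathbf Kt'_j.$$
These rules affect only the fresh atom $q$. So there is a unique world view, and $\mathbf Mq$ is true in it exactly when $w\in L$. The program is tight.

In regimes I and II there are polynomially many copies, which we write explicitly.

In regime III, write $j$ with a fixed polynomial number $\ell$ of bits, and let $A(w,j)$ be false for $j>|N_w|$. By Remark 5, we can use testers that read these bits from nullary inputs. Add $\ell$ variable arguments to every predicate except $\mathit{dom}$ and $q$, using the same variables throughout each rule. Define the input for bit $l$ to hold when argument $l$ is 1, and its twin to hold when that argument is 0. This takes $2\ell$ rules per tester. The resulting program has polynomial size, and its grounding consists of the required copies.

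This completes the proof of Theorem 1. ∎

## References

1. R. Ben-Eliyahu and R. Dechter. Propositional semantics for disjunctive logic programs. *Ann. Math. Artif. Intell.* 12, 1994.
2. E. Dantsin, T. Eiter, G. Gottlob and A. Voronkov. Complexity and expressive power of logic programming. *ACM Comput. Surv.* 33, 2001.
3. T. Eiter, W. Faber, M. Fink and S. Woltran. Complexity results for answer set programming with bounded predicate arities and implications. *Ann. Math. Artif. Intell.* 51, 2007.
4. T. Eiter, J. K. Fichte, M. Hecher and S. Woltran. Epistemic logic programs: non-ground and counting complexity. *IJCAI 2024*, 3333–3341. Extended version: arXiv:2503.04731.
5. T. Eiter and G. Gottlob. On the computational cost of disjunctive logic programming: propositional case. *Ann. Math. Artif. Intell.* 15, 1995.
6. T. Eiter, G. Gottlob and H. Mannila. Disjunctive Datalog. *ACM Trans. Database Syst.* 22, 1997.
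7. G. Gottlob, N. Leone and H. Veith. Succinctness as a source of complexity in logical formalisms. *Ann. Pure Appl. Logic* 97, 1999.
8. L. A. Hemachandra. The strong exponential hierarchy collapses. *J. Comput. Syst. Sci.* 39, 1989.
9. V. Lifschitz and H. Turner. Splitting a logic program. *ICLP 1994*.
10. M. Morak. Epistemic logic programs: a different world view. *ICLP 2019*. arXiv:1909.08233.
11. Y.-D. Shen and T. Eiter. Evaluating epistemic negation in answer set programming. *Artif. Intell.* 237, 2016.
12. Y.-D. Shen and T. Eiter. Refining Gelfond's rationality principle: towards more comprehensive foundational principles for answer set semantics. arXiv:2507.01833.
13. L. J. Stockmeyer. The polynomial-time hierarchy. *Theoret. Comput. Sci.* 3, 1976.
14. M. Truszczyński. Revisiting epistemic specifications. In *Logic Programming, Knowledge Representation, and Nonmonotonic Reasoning*, 2011. arXiv:1108.3279.
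15. M. Truszczyński. Trichotomy and dichotomy results on the complexity of reasoning with disjunctive logic programs. *Theory Pract. Log. Program.* 11, 2011. arXiv:1007.2816.
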